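# The two-temperature problem for harmonic crystals: finite energy, no mixing rate, and exact conditions on the crystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dudnikova, Komech and Mauser proved that a harmonic crystal, started from different random states in two half-spaces, converges to a Gaussian steady state. They assumed nondegenerate dispersion and uniform mixing with a summable rate. We prove convergence with no mixing rate. For a pinned crystal, the two states may be any centred stationary pair with finite energy density and completely positive entropy, however slowly their correlations decay. We also determine exactly which crystals have this convergence property. For mixing data, we allow temperature profiles that depend on the direction. The main analytic tool is a uniform bound on half-space Fourier sums of the Green function, valid through all band crossings.

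## 1. Setting and known results

Write $\hat f(\theta)=\sum_x f(x)e^{ix\cdot\theta}$. Integrals over tori use normalised Haar measure. Distances in $\mathbb Z^d$ use the maximum norm.

A *crystal* is an exponentially decaying function $V:\mathbb Z^d\to\mathbb R^{n\times n}$ with $V(-x)=V(x)^T$ and $\hat V\ge0$. These are conditions E1–E3 of [DKM]. The crystal is *pinned* if $\det\hat V$ has no zeros.

The equation $\ddot u=-V*u$ defines a group of bounded operators on the space $\mathcal H_\gamma$ of fields $Y=(u,v)$, $v=\dot u$, with
$$\|Y\|_\gamma^2=\sum_x(1+|x|^2)^\gamma|Y(x)|^2<\infty$$
[DKM, Prop. 2.4]. Fix $\gamma<-d/2$. For random initial data $Y_0=(u_0,v_0)$, let $\mu_t$ be the law of $Y(t)$, and let $Q_t(x,y)=E\,Y(x,t)Y(y,t)^T$.

Put $\Omega=\hat V^{1/2}$. Let $\mathcal O\subset\mathbb T^d$ be the set where $\det(w^2-\hat V(\theta))$ has the largest number of distinct roots $w$. It is open and has full measure. On $\mathcal O$, the distinct eigenvalues $\omega_\sigma$ of $\Omega$ and their spectral projections $\Pi_\sigma$ are real-analytic. We use three conditions.

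- **(T)** $\partial_d\omega_\sigma\ne0$ almost everywhere, for every $\sigma$.
- **(N)** For $\sigma\ne\sigma'$, neither $\omega_\sigma+\omega_{\sigma'}$ nor $\omega_\sigma-\omega_{\sigma'}$ is constant on a nonempty open subset of $\mathcal O$.
- **(I)** $\|\hat V^{-1}\|\in L^1(\mathbb T^d)$.

Conditions (N) and (I) are E5 and E6 of [DKM], where the bands are understood as local analytic branches. Their condition E4 says that $\det\operatorname{Hess}\omega_\sigma\ne0$ almost everywhere. It implies (T), by analyticity.

Let $\alpha(r)$, $\rho(r)$ and $\varphi(r)$ be the Rosenblatt, maximal correlation and Ibragimov mixing coefficients of $Y_0$. Each is a supremum over all pairs of subsets of $\mathbb Z^d$ at distance at least $r$. They satisfy $\alpha\le\rho\le2\varphi^{1/2}$.

**Known results.** Spohn and Lebowitz [SL] and Boldrighini, Pellegrinotti and Triolo [BPT] treated $d=n=1$. Dudnikova, Komech and Spohn [DKS] treated translation-invariant covariances in all dimensions.

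Theorem A of [DKM] assumes E4, (N), (I) and the following conditions, called S0–S3 there. The field is centred and has bounded variances. Its covariance is invariant under translations in $x_1,\dots,x_{d-1}$ and has limits $q_\pm$ as $x_d\to\pm\infty$. Finally,
$$\int_0^\infty r^{d-1}\varphi(r)^{1/2}\,dr<\infty.\tag{1}$$
A variant uses a rate for $\alpha$ and moments of order $2+\delta$. The conclusion is that $\mu_t$ converges to a translation-invariant Gaussian measure.

The strongest later result I know is Dudnikova's [D]. It replaces the two half-spaces by $2^k$ orthants. For non-Gaussian data it keeps E4 and (1). For Gaussian data it replaces E4 by nonvanishing of all the $\partial_l\omega_\sigma$. Both papers require summable correlations.

## 2. Results

We consider two classes of initial data.

**Class G (glued stationary states).** Let $(\tau_x)$ be a measure-preserving action of $\mathbb Z^d$ on a standard probability space. Assume it has *completely positive entropy* (CPE): every nontrivial finite partition has positive dynamical entropy. Let
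$$Y_0(x)=F_{x_d}\circ\tau_x,\qquad F_k\in L^2(\mathbb R^{2n}),\quad EF_k=0,\quad\sum_{k\in\mathbb Z}\|F_k-F_{k-1}\|_2<\infty.$$
Put $F_\pm=\lim_{k\to\pm\infty}F_k$ and $Y_\pm(x)=F_\pm\circ\tau_x$. Let $q_\pm(x-y)$ be the covariance of $Y_\pm$. If the crystal is not pinned, assume also that
$$E\langle v_0,f\rangle^2\le C\|f\|_2^2\quad\text{for all finitely supported }f.\tag{2}$$

Every stationary field with trivial tail $\sigma$-field is CPE (§5). So we may glue two independent, centred, tail-trivial stationary fields of finite variance along a hyperplane. This includes extremal Gibbs states of anharmonic systems when they are translation-invariant and have finite variance. For example, the displacements may be the spins of the critical planar Ising model, whose correlations are not summable.

**Class M (nonstationary mixing data).**

- **(M1)** $EY_0=0$, and the variables $|Y_0(x)|^2$ are uniformly integrable.
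- **(M2)** $\alpha(r)\to0$, and $Q_0$ is a bounded operator on $\ell^2$.
- **(M3)** For each $z$, $Q_0(x+z,x)\to q_\pm(z)$ as $x\to\infty$ in any direction $y$ with $\pm y_d>0$.

Here "in direction $y$" means $|x|\to\infty$ and $x/|x|\to y/|y|$. Translating test functions to infinity shows that $0\le\hat q_\pm\le\|Q_0\|$.

Let $\kappa(r)$ be the supremum of $|\langle f,Q_0g\rangle|$ over unit vectors $f,g$ whose supports are at distance at least $r$.

Given (M1), the condition $\rho(r)\to0$ implies (M2) and $\kappa(r)\to0$. Indeed, $\rho(r)<1$ for a single $r$ gives $E\langle Y_0,f\rangle^2\le C\sum_xE(f(x)\cdot Y_0(x))^2$ [BT, Thm 2.1], and $\kappa\le\|Q_0\|\rho$. In particular, $\varphi(r)\to0$ at any speed is enough. The Rosenblatt variant in [DKM] also gives (M2) and $\kappa(r)\to0$, since it bounds $|Q_0(x,y)|$ by a summable function of $x-y$.

For a *mode* $a=(\sigma,\pm)$, put $\nu_a=\pm\omega_\sigma$. Where $\nu_a\neq0$, put
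$$P_a=\frac12\begin{pmatrix}\Pi_\sigma&(i\nu_a)^{-1}\Pi_\sigma\\ i\nu_a\Pi_\sigma&\Pi_\sigma\end{pmatrix},\qquad\epsilon_a(\theta)=-\operatorname{sgn}\partial_d\nu_a(\theta).$$

**Theorem 1.** *For any crystal, the following are equivalent.*

*(a) Conditions (T), (N) and (I) hold.*

*(b) For all initial data in class G or class M, $\mu_t$ converges weakly on $\mathcal H_\gamma$, as $t\to\infty$, to a translation-invariant centred Gaussian measure $\mu_\infty$.*

*(c) For all Gaussian initial data that satisfy S0–S3 and have finite range of dependence, $\mu_t$ has a translation-invariant weak limit.*

*When these hold, $\mu_\infty$ is invariant under the dynamics and has spectral density*
$$\hat q_\infty(\theta)=\sum_aP_a(\theta)\,\hat q_{\epsilon_a(\theta)}(\theta)\,P_a(\theta)^*.\tag{3}$$
*Moreover $Q_t(x,y)\to q_\infty(x-y)$ in class G, and also in class M if $\kappa(r)\to0$.*

Expanding (3) gives the covariance formula of [DKM].

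**Theorem 2 (general geometry).** *Assume (N), (I), (M1) and (M2). Let $\Gamma\subset\mathbb R^d\setminus\{0\}$ be an open cone, not necessarily connected, with $-\nabla\nu_a\in\Gamma$ almost everywhere for every $a$. Suppose that, as $x\to\infty$ in any direction $y\in\Gamma$,*
$$Q_0(x+z,x)\to q_y(z):=\sum_{j=1}^mT_j(y)\,q^{(j)}(z).$$
*Here the $T_j$ are bounded, continuous and homogeneous of degree zero on $\Gamma$, and $\hat q^{(j)}\in L^\infty$. Then all conclusions of Theorem 1 for class M hold, with*
$$\hat q_\infty(\theta)=\sum_aP_a(\theta)\,\hat q_{-\nabla\nu_a(\theta)}(\theta)\,P_a(\theta)^*.\tag{4}$$

Class G rests on a deterministic estimate. For $f\in\ell^1$, define
$$\|f\|_*=\sup_{N\in\mathbb Z,\ \theta\in\mathbb T^d}\Big|\sum_{x_d\ge N}f(x)e^{ix\cdot\theta}\Big|.$$
This norm is translation-invariant, and $\|f\|_2\le\|\hat f\|_\infty\le\|f\|_*$.

**Theorem 3.** *For every crystal, the kernel $K_t$ with $\hat K_t=\cos t\Omega$ satisfies*
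$$\sup_{t\in\mathbb R}\big(\|K_t\|_*+\|\dot K_t\|_*\big)<\infty.$$

**What is new.**

1. Class G needs no uniform mixing, no rate of correlation decay and no moment above the second. For pinned crystals the spectral densities need only be integrable. To my knowledge this is new even for translation-invariant data.
2. The conditions on the crystal are necessary and sufficient, and E4 is removed. For example, $\hat V=\operatorname{diag}(3-2\cos\theta_2,\ 3-2\cos(\theta_1+\theta_2))$ satisfies (a), although both Hessian determinants vanish identically.
3. For nonstationary data, the rate (1) and the invariance along the interface are removed. Half-spaces and orthants are replaced by general cones and continuous angular profiles.

**Uniform integrability cannot be omitted.** It is absent from the hypotheses stated in [DKM] and [D], but their conclusions need a condition of this kind.

To see this, take $u_0=0$. Let the components of $v_0$ be independent, equal at site $x$ to $\pm M_x$ with probability $1/(2M_x^2)$ each and to $0$ otherwise, where $\sum M_x^{-2}<\infty$. Then S0–S3 hold, and (3) predicts the velocity spectral density $\frac12I$. But $Y_0$ almost surely has finite support. So $Y(x,t)\to0$ almost surely, by Lemma 4(ii) below.

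Uniform integrability is automatic for stationary data of finite variance, and under a uniform bound on moments of order $2+\delta$. With this correction, Theorem 1 contains Theorem A of [DKM]. Theorem 2, with the first remark in §6, contains the whole-space weak convergence theorem of [D] for mixing data.

**Sources of the methods.** Lemma 4(iii) is the asymptotic velocity argument of scattering theory; compare its use for the XY chain in [AP]. Central limit theorems without mixing rates are known for Fourier transforms at a fixed frequency, due to Peligrad and Wu [PW], Peligrad and Zhang [PZ] and, under CPE, Björklund [Bj]. The martingale approximation in §5 follows the idea of [PW]. Theorem 3 is a matrix analogue of the Stein–Wainger bound [SW] for polynomial phases. Section 6 combines Bernstein's blocks with a many-colour version of Bradley's random sign argument. A related central limit theorem, under a maximal correlation hypothesis, is in [BT].

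## 3. Preliminaries

If $\det\hat V\not\equiv0$, the flow has Fourier multiplier
$$\hat G_t=\begin{pmatrix}\cos t\Omega&\Omega^{-1}\sin t\Omega\\-\Omega\sin t\Omega&\cos t\Omega\end{pmatrix}=\sum_ae^{it\nu_a}P_a,\qquad P_aP_b=\delta_{ab}P_a.$$
For a real, finitely supported $\Psi=(\Psi^0,\Psi^1)$, we therefore have
$$\langle Y(t),\Psi\rangle=\langle Y_0,\Phi_t\rangle,\qquad\hat\Phi_t=\hat G_t^*\hat\Psi=\sum_ae^{-it\nu_a}\psi_a,\qquad\psi_a=P_a^*\hat\Psi.\tag{5}$$
Condition (I) gives $\psi_a\in L^2$.

**Lemma 4.** *Assume that no $\omega_\sigma$ is constant on a nonempty open set. Let $\psi\in L^2$ and $\hat f_t=e^{-it\nu_a}\psi$. The following hold as $t\to\infty$.*

*(i) Under (N), $\int e^{it(\nu_a-\nu_b)}h\to0$ for $a\ne b$ and $h\in L^1$.*

*(ii) $\|f_t\|_\infty\to0$.*

*(iii) Let $\Gamma$ be as in Theorem 2. Let $B$ be a bounded matrix function on $\mathbb Z^d$ that tends to $B_\infty(y)$ in each direction $y\in\Gamma$, with $B_\infty$ continuous. Then*
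$$\big\|\widehat{Bf_t}-e^{-it\nu_a}B_\infty(-\nabla\nu_a)\psi\big\|_2\to0.$$

*Proof.* (i) The function $\nu_a-\nu_b$ is analytic and nonconstant on each component of $\mathcal O$. So its gradient is nonzero on an open set of full measure. Approximate $h$ in $L^1$ by smooth functions compactly supported in that set, and integrate by parts.

(ii) Suppose $\nu_a$ equals an affine function $l$ on an open set. Then $\det(\hat V(\theta)-l(\theta)^2)=0$ on all of $\mathbb R^d$, by analyticity. So $l$ is bounded, hence constant, which is excluded.

The Hessian of $\nu_a$ is therefore a nonzero matrix almost everywhere. Approximate $\psi$ in $L^1$ by a finite sum of smooth functions, each supported in a ball where some second directional derivative of $\nu_a$ stays away from zero. By van der Corput's lemma, each piece contributes $O(t^{-1/2})$, uniformly in $x$.

(iii) We first show that, for $\chi\in C_c(\mathbb R^d)$,
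$$\big\|\widehat{\chi(\cdot/t)f_t}-e^{-it\nu_a}\chi(-\nabla\nu_a)\psi\big\|_2\to0.\tag{6}$$
For $\chi(y)=e^{ik\cdot y}$, the first term is $e^{-it\nu_a(\theta+k/t)}\psi(\theta+k/t)$. In this case (6) follows from continuity of translations in $L^2$ and dominated convergence. Integration in $k$ gives (6) for Schwartz functions. Uniform approximation then gives it for $C_c$.

Now choose $\chi\in C_c(\Gamma)$ with $\|(1-\chi(-\nabla\nu_a))\psi\|_2<\varepsilon$. By (6), $\limsup\|(1-\chi(\cdot/t))f_t\|_2\le\varepsilon$. By compactness, $\chi(x/t)(B(x)-B_\infty(x/t))\to0$ uniformly in $x$. Apply (6) to $\chi B_\infty$ and let $\varepsilon\to0$. ∎

We also use an elementary law of large numbers. Suppose $|\operatorname{Cov}(\xi_j,\xi_l)|\le g(j-l)$ for $j,l\in\mathbb Z^d$, where $g$ is fixed and tends to zero at infinity. The variables and the weights $c_j$ may depend on $t$. Then
$$\sum_j|c_j|\le C,\quad\max_j|c_j|\to0\quad\Longrightarrow\quad\operatorname{Var}\sum_jc_j\xi_j\to0.\tag{7}$$
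Indeed, for every $R$ the variance is at most $C(2R+1)^d\|g\|_\infty\max|c_j|+C^2\sup_{|z|>R}g(z)$.

## 4. Proof of Theorem 3

We use two classical results.

*Schottky's theorem.* Given $c_1\ne c_2$ and $B$, there is a $B'$ with the following property. If $h$ is holomorphic in the unit disc, omits $c_1$ and $c_2$, and satisfies $|h(0)|\le B$, then $|h(z)|\le B'$ for $|z|\le\frac12$.

*Uniform finiteness* ([vdD1]; [vdD2, Ch. 3]). The real field with restricted analytic functions, $\mathbb R_{\rm an}$, is o-minimal. Consequently:

- a countable definable set is finite;
- the finite members of a definable family have bounded cardinality;
- the one-variable functions in a definable family are piecewise weakly monotone, with a bounded number of pieces.

**Step 1: reduction to a singular integral.** We have $\ddot K_t=-V*K_t$, so $\|\ddot K_t\|_*\le\|V\|_1\|K_t\|_*$. Also
$$\dot K_t=K_{t+1}-K_t-\int_0^1(1-s)\ddot K_{t+s}\,ds.$$
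It therefore suffices to bound $\|K_t\|_*$.

Fix $(\theta,t,N)$. All constants below are independent of these parameters. Put
$$M(\xi)=\cos t\Omega(\theta+\xi e_d)=\sum_kc_ke^{ik\xi},\qquad c_k=\sum_{x_d=k}K_t(x)e^{ix\cdot\theta}.$$
Then $\|M\|\le1$, and
$$2\sum_{k\ge N}c_k=M(0)+c_N+\frac1{2\pi i}\,\mathrm{p.v.}\!\int_{-\pi}^\pi M(\xi)e^{-iN\xi}\cot\frac\xi2\,d\xi.$$
Fix $\delta\in(0,1)$ smaller than the exponential decay rate of $V$. Since $\cot(\xi/2)-2/\xi$ is bounded on $[-\pi,\pi]$, it suffices to bound
$$\int_{\varepsilon<|\xi|<\delta}M(\xi)e^{-iN\xi}\,\frac{d\xi}\xi\tag{8}$$
uniformly in $\varepsilon>0$.

**Step 2: branches.** The matrix $A(\xi)=\hat V(\theta+\xi e_d)$ is holomorphic near the closure of the complex disc $\Delta=\{|\xi|<\delta\}$. The number of distinct roots $w$ of $\det(w^2-A(\xi))$ is the rank of the Hankel matrix of their power sums. That matrix is holomorphic in $\xi$. So the number is maximal outside a finite set $\mathcal E_0\subset\Delta$.

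Off $\mathcal E_0$, the distinct roots $w(\xi)$ are locally holomorphic. So are the Riesz projections $\Pi(\xi)$ of $A(\xi)$ at the eigenvalues $w(\xi)^2$. Call such a pair $(w,\Pi)$ a *branch*. Branches continue analytically along every path in $\Delta\setminus\mathcal E_0$.

At real points, every $w$ is real and every $\Pi$ is an orthogonal projection. There
$$M=\sum_{\text{branches}}c_w\,e^{itw}\Pi,$$
with $c_w=1$ if $w\equiv0$ and $c_w=\frac12$ otherwise. For each branch, put
$$g(\xi)=\xi\,(tw'(\xi)-N).$$

**Step 3: boundedly many exceptional points.** Let $\mathcal E$ consist of $\mathcal E_0$ and all points of $\Delta\setminus\mathcal E_0$ where, for some branch, either $g\in\{i,-i\}$ or an entry of $\Pi$ lies in $\{2,3\}$.

None of these equations holds identically on a branch. To see this, continue the branch to a real interval. There $g$ is real and the entries of $\Pi$ have modulus at most $1$. Hence $\mathcal E$ is countable.

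The sets $\mathcal E$ form a definable family in $\mathbb R_{\rm an}$, with parameters $(\theta,t,N)\in[-\pi,\pi]^d\times\mathbb R^2$. Indeed, the real and imaginary parts of $A$ are restricted analytic in $(\theta,\operatorname{Re}\xi,\operatorname{Im}\xi)$. The roots, their number and the Riesz projections depend semialgebraically on $A$. Derivatives are first-order definable, and $t$ and $N$ enter polynomially. Thus $\#\mathcal E\le C$.

On the real axis, label the roots in increasing order. Then $g$ and the real and imaginary parts of the entries of $\Pi$ form definable families of functions of $\xi$. Add boundedly many real points to $\mathcal E$, so that all these functions are monotone on each component of $(-\delta,\delta)\setminus\mathcal E$.

The circles centred at $0$ through the points of $\mathcal E$ cut $\{\varepsilon<|\xi|<\delta\}$ into boundedly many annuli. It remains to bound the contribution of one annulus to (8).

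**Step 4: one annulus.** Write the annulus as $e^{s_-}<|\xi|<e^{s_+}$ and substitute $\xi=e^s$. Each branch lifts to a single-valued holomorphic pair on the strip $s_-<\operatorname{Re}s<s_+$.

Let $p(s)$ be an entry of the lifted $\Pi$. Put $\phi(s)=tw(e^s)-Ne^s$ and $H=e^{i\phi}p$. We must bound
$$\int_{s_-}^{s_+}\big(H(s)-H(s+i\pi)\big)\,ds.\tag{9}$$
On the lines $\operatorname{Im}s=0$ and $\operatorname{Im}s=\pi$, the function $\phi$ is real and $|p|\le1$. At a cost of at most $4$, we may therefore restrict (9) to $[s_-+1,s_+-1]$. If this interval is empty, we are done.

Throughout the strip, $\phi'(s)=g(e^s)$ omits $\pm i$, and $p$ omits $2$ and $3$. For $s\in[s_-+1,s_+-1]$, let $I_s$ be the vertical segment from $s$ to $s+i\pi$. Apply Schottky's theorem along a chain of at most seven unit discs centred on $I_s$. This gives an absolute constant $C_0$ such that:

- $|p|\le C_0$ on $I_s$;
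- if $|\phi'|\le1$ at either endpoint of $I_s$, then $|\phi'|\le C_0$ on $I_s$.

Let $Z$ be the compact set of $s\in[s_-+1,s_+-1]$ for which $|\phi'|\le1$ at an endpoint of $I_s$. For $s\in Z$, we have $|\operatorname{Im}\phi|\le\pi C_0$ on $I_s$. Hence $|H|\le C_0e^{\pi C_0}$ on $I_s$.

If $Z\ne\emptyset$, apply Cauchy's theorem to the rectangle with vertical sides $I_{\min Z}$ and $I_{\max Z}$. It bounds the part of (9) over $[\min Z,\max Z]$ by $2\pi C_0e^{\pi C_0}$.

At most two intervals remain. On them, along both horizontal lines, $\phi'$ is monotone, $|\phi'|\ge1$, and $p$ has total variation at most $4$. Integration by parts, using $e^{i\phi}=(e^{i\phi})'/(i\phi')$, bounds each remaining integral by an absolute constant. ∎

## 5. Glued stationary states

Assume (T), (N) and (I) throughout this section.

### 5.1 Consequences of CPE

Order $\mathbb Z^d$ lexicographically, so that the predecessor of $x$ is $x-e_d$. We use Kamiński's extension of the Rokhlin–Sinai theorem on perfect partitions ([K]; see also [KL]).

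*For a CPE action there is a $\sigma$-field $\mathcal A$ such that the fields $\mathcal A_x=\tau_x^{-1}\mathcal A$ have the following properties, modulo null sets. They increase with $x$, generate the full $\sigma$-field, and have trivial intersection. They are also continuous at gaps: if $\mathbb Z^d$ is split into a nonempty lower set $A$ with no maximum and a nonempty upper set $B$ with no minimum, then $\bigvee_{x\in A}\mathcal A_x=\bigcap_{x\in B}\mathcal A_x$.*

Put $H_x=L^2(\mathcal A_x)\ominus L^2(\mathcal A_{x-e_d})=H_0\circ\tau_x$. Telescoping successively in $x_d,x_{d-1},\dots,x_1$ shows that the centred subspace of $L^2$ is
$$L^2_0=\bigoplus_{x\in\mathbb Z^d}H_x.\tag{10}$$
So the action on $L^2_0$ is the shift on $\ell^2(\mathbb Z^d;H_0)$. All its spectral measures are therefore absolutely continuous, and all covariances tend to zero at infinity. Bounded functions are dense in $H_0$: truncate, and subtract the conditional expectation on $\mathcal A_{-e_d}$.

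For completeness, here is the standard proof that a tail-trivial stationary field $\eta$ is CPE. Let $h_N(P)$ be the entropy of a finite partition $P$ under the subgroup $N\mathbb Z^d$. If $P$ depends only on the $\eta_y$ with $|y|\le l$, then
$$h_N(P)\ge H(P\mid\eta_y,\ |y|\ge N-l)\to H(P)\qquad(N\to\infty).$$
Since $|h_N(P)-h_N(P')|\le H(P|P')+H(P'|P)$, it follows that $h_N(P)\to H(P)$ for every finite $P$. Finally, $h_1(P)\ge N^{-d}h_N(P)$.

### 5.2 A central limit theorem

For a sequence $F=(F_k)$ as in class G and a real $f\in\ell^1$, put
$$S(f,F)=\sum_xf(x)\cdot F_{x_d}\circ\tau_x,\qquad\|F\|_{BV}=\|F_-\|_2+\sum_k\|F_k-F_{k-1}\|_2.$$
For a single vector $D\in L^2$, the spectral theorem gives
$$\Big\|\sum_xf(x)\cdot D\circ\tau_x\Big\|_2\le\|\hat f\|_\infty\|D\|_2.$$
Writing $F_k=F_-+\sum_{N\le k}(F_N-F_{N-1})$, we obtain
$$\|S(f,F)\|_2\le\|f\|_*\,\|F\|_{BV}.\tag{11}$$
This inequality takes the place of a mixing rate.

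**Proposition 5.** *Let $f_t\in\ell^1$ be real, with $\sup_t\|f_t\|_*<\infty$ and $\hat f_t=\sum_ae^{-it\nu_a}\psi_a$ for some $\psi_a\in L^\infty$. Then $S(f_t,F)$ converges in law and in second moment to a centred Gaussian with variance*
$$\mathcal Q(\psi)=\sum_a\int\psi_a^*\,\hat q_{\epsilon_a}\,\psi_a.$$

*Proof. The variance.* Let $f_t^+=1_{\{x_d\ge0\}}f_t$ and $f_t^-=f_t-f_t^+$. Apply Lemma 4(iii) with $\Gamma=\{y_d\ne0\}$. It shows that, in $L^2(\mathbb T^d)$,
$$\hat f_t^\pm-\sum_ae^{-it\nu_a}1_{\{\epsilon_a=\pm\}}\psi_a\to0,\qquad\widehat{1_{\{x_d=k\}}f_t}\to0\quad\text{for each }k.\tag{12}$$
These functions are uniformly bounded, because $\|f_t\|_*$ is bounded. So they also tend to zero in $L^2(|h|\,d\theta)$, for every $h\in L^1$.

Put $F_k^\circ=F_k-F_+$ for $k\ge0$ and $F_k^\circ=F_k-F_-$ for $k<0$. Then
$$S(f_t,F)=\langle Y_+,f_t^+\rangle+\langle Y_-,f_t^-\rangle+S(f_t,F^\circ).$$
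The sequence $F^\circ$ is a $BV$-limit of finitely supported sequences. By (11), the second limit in (12), and absolute continuity of the spectral measures, $S(f_t,F^\circ)\to0$ in $L^2$.

Let $(\hat q_{\epsilon\epsilon'})_{\epsilon,\epsilon'=\pm}\in L^1$ be the joint spectral density of $(Y_+,Y_-)$. The first limit in (12) gives
$$ES(f_t,F)^2=\sum_{a,b}\int e^{it(\nu_a-\nu_b)}\psi_a^*\,\hat q_{\epsilon_a\epsilon_b}\,\psi_b+o(1).$$
By Lemma 4(i), this tends to $\mathcal Q(\psi)$.

*Gaussianity.* Write $S=S(f_t,F)$. We show that $Ee^{iS}-e^{-ES^2/2}\to0$. By (11), it suffices to do this for a $BV$-dense set of sequences $F$.

By (10), we may thus assume that $F_k$ is constant for large $k$ and for large $-k$, and that each component of each $F_k$ is a finite sum of translates of bounded elements of $H_0$. Only finitely many such elements $D_1,\dots,D_m$ occur. Regrouping gives
$$S=\sum_xM_x,\qquad M_x=\sum_{i=1}^mc_{i,t}(x)\,D_i\circ\tau_x\in H_x.$$
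Here $\|c_{i,t}\|_2\le C\|f_t\|_2\le C$. Also $\|c_{i,t}\|_\infty\le C\|f_t\|_\infty\to0$, by Lemma 4(ii). With an error $o(1)$ in $L^2$, we may restrict the sum to a finite set depending on $t$.

The $M_x$ are martingale differences in lexicographic order, and $\max_x\|M_x\|_\infty\to0$. Apply (7) to the fields $(D_iD_j)\circ\tau_x$ with weights $c_{i,t}c_{j,t}$. This gives $\sum_xM_x^2-ES^2\to0$ in probability.

The martingale central limit theorem [McL, Thm 2.3] says that a martingale array is asymptotically $N(0,s^2)$ if its increments tend to zero uniformly and their sum of squares tends to $s^2$ in probability. This proves the claim. Applying the claim to multiples of $F$ finishes the proof. ∎

### 5.3 Application to the crystal

Fix $\Psi$ as in (5). For a real $\chi\in\ell^1$, put
$$f_t=\big(K_t*\Psi^0+\dot K_t*\Psi^1,\ \ -\dot K_t*\chi+K_t*\Psi^1\big).$$
By Theorem 3, $\sup_t\|f_t\|_*<\infty$. Also $\hat f_t=\sum_ae^{-it\nu_a}\psi_a'$ with bounded $\psi'_a$. So Proposition 5 applies to $f_t$.

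With $R=\Omega^{-1}\hat\Psi^0-\Omega\hat\chi$, we have
$$\hat\Phi_t-\hat f_t=(0,\ \sin(t\Omega)R),\qquad\psi_a-\psi_a'=(0,\ \pm\tfrac i2\Pi_\sigma R).$$
If the crystal is pinned, take $\hat\chi=\hat V^{-1}\hat\Psi^0$. Then $f_t=\Phi_t$.

Suppose the crystal is not pinned. Then $\Omega$ defines a bounded, injective, self-adjoint operator on real $\ell^2$, so it has dense range. By (I), we can choose a finitely supported $\chi$ with $\|R\|_2<\varepsilon$. By (2),
$$\|\langle Y_0,\Phi_t-f_t\rangle\|_2\le C\varepsilon\quad\text{for all }t.$$
Translating (2) to $x_d=\pm\infty$ shows that the velocity blocks of $\hat q_\pm$ are bounded. So $\mathcal Q(\psi-\psi')\le C\varepsilon^2$. Since $\mathcal Q^{1/2}$ is a seminorm, $\mathcal Q(\psi)$ is finite and we may let $\varepsilon\to0$.

In both cases, $\langle Y(t),\Psi\rangle$ converges in law and in second moment to a centred Gaussian. Its variance is $\mathcal Q(\psi)=\int\hat\Psi^*\hat q_\infty\hat\Psi$, with $\hat q_\infty$ given by (3).

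The norms used above are unchanged when $\Psi$ and $\chi$ are translated. So we also obtain
$$\sup_{x,t}E|Y(x,t)|^2<\infty.\tag{13}$$

## 6. Nonstationary mixing data

Let $\Lambda_L(z)=\prod_{i=1}^d(1-|z_i|/L)_+$, and put
$$\mathcal S_L(f)=\sum_{x,y}\Lambda_L(x-y)\,f(x)^TQ_0(x,y)f(y).$$

**Proposition 6.** *Assume (M1) and (M2). Let $f_t$ be real, with $\sup_t\|f_t\|_2<\infty$ and $\|f_t\|_\infty\to0$. Put $S=\langle Y_0,f_t\rangle$. Then*
$$\lim_{L\to\infty}\limsup_{t\to\infty}\big|Ee^{iS}-e^{-\mathcal S_L(f_t)/2}\big|=0.$$
*If $\kappa(r)\to0$, the same double limit of $|ES^2-\mathcal S_L(f_t)|$ is zero.*

*Proof.* By truncation we may assume that each $f=f_t$ has finite support. Constants $C$ depend only on $d$, $\|Q_0\|$ and $\sup_t\|f_t\|_2$.

We use the standard inequality $|\operatorname{Cov}(\xi,\xi')|\le16\,\alpha(r)\|\xi\|_\infty\|\xi'\|_\infty$. It holds for complex variables depending on sets at distance at least $r$ [IL, §17.2].

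**Step 1: blocks.** Let $r=\lfloor\sqrt L\rfloor$ and $h\in\{0,\dots,L-1\}^d$. Inside each cube $h+Lj+[0,L)^d$, take the block $R_j=h+Lj+[0,L-r)^d$. Put
$$X_j=\langle Y_0,f1_{R_j}\rangle,\quad m_j=\|f1_{R_j}\|_2^2,\quad S'=\sum_jX_j,\quad W=\sum_jX_j^2,\quad s_h=EW\le C.$$
Averaged over $h$, the squared norm of $f$ outside the blocks is at most $Cr/L$. Two sites $x,y$ lie in the same cube for a fraction $\Lambda_L(x-y)$ of the shifts. Boundedness of $Q_0$ therefore gives
$$\operatorname{avg}_h\|S-S'\|_2+\big|\operatorname{avg}_hs_h-\mathcal S_L(f)\big|\le C\sqrt{r/L}.\tag{14}$$

Fix $L$ and $h$. Then $\max_jm_j\to0$. Put $\xi_j=X_j^2/m_j$, with $\xi_j=0$ if $m_j=0$. Since $\xi_j\le\sum_{x\in R_j}|Y_0(x)|^2$, these variables are uniformly integrable in $j$ and $t$.

Apply (7) to $\min(\xi_j,B)$ with weights $m_j$, and then let $B\to\infty$. Use also the bound $\max_jX_j^2\le B\max_jm_j+\sum_jm_j\xi_j1_{\{\xi_j>B\}}$. With $X_*=\max_j|X_j|$, we get
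$$E|W-s_h|\to0,\qquad EX_*^2\to0\qquad(t\to\infty).\tag{15}$$

**Step 2: random colours.** Give the blocks independent uniform colours $c(j)\in\{1,\dots,J\}$. Write $E_c$ for the average over colourings; $E$ still averages only over $Y_0$. Put $S_k=\sum_{c(j)=k}X_j$.

Different colour classes are at distance at least $r$. So, for every colouring,
$$\Big|Ee^{iS'}-\prod_kEe^{iS_k}\Big|\le16J\alpha(r).\tag{16}$$
Let $\lambda(x)=\min(x^2,|x|^3)$. Since $ES_k=0$, Taylor's formula gives
$$\Big|\prod_kEe^{iS_k}-e^{-s_h/2}\Big|\le\sum_kE\lambda(S_k)+\sum_k(ES_k^2)^2+\Big|\sum_kES_k^2-s_h\Big|.\tag{17}$$
We estimate the colour averages of these three terms.

*First term.* Write $S_k=S'/J+D_k$, where $D_k=\sum_j(1_{\{c(j)=k\}}-1/J)X_j$. Given $Y_0$, this is a sum of independent centred variables. Hence
$$E_cD_k^2\le W/J,\qquad E_cD_k^4\le3W^2/J^2+WX_*^2/J.$$
By Cauchy–Schwarz,
$$\sum_kE_c\lambda(D_k)\le W\min\big\{1,\ (3W/J+X_*^2)^{1/2}\big\}.$$
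By (15), the expectation of the right side has $\limsup$ at most $CJ^{-1/2}$. Moreover $\lambda(x+y)\le8\lambda(x)+8\lambda(y)$, and $J\,E\lambda(S'/J)\le C/J$. So the colour average of the first term has $\limsup$ at most $CJ^{-1/2}$.

*Second term.* Since $ES_k^2\le C\sum_{c(j)=k}m_j$, its colour average is at most $C(1/J+\max_jm_j)$.

*Third term.* We have $\sum_kES_k^2=\sum_{j,l}1_{\{c(j)=c(l)\}}EX_jX_l$. Its colour mean is $s_h+(ES'^2-s_h)/J$. The indicators with $j<l$ are pairwise independent. So its colour variance is at most
$$\frac4J\sum_{j<l}(EX_jX_l)^2\le\frac{2s_h^2}J.$$
Thus the colour average of the third term is at most $CJ^{-1/2}$.

Combining these estimates with (16) and (17) gives
$$\limsup_{t\to\infty}\big|Ee^{iS'}-e^{-s_h/2}\big|\le\inf_{J\ge1}\big(16J\alpha(r)+CJ^{-1/2}\big).$$
The right side tends to zero as $L\to\infty$, however slowly $\alpha$ decays.

**Step 3: averaging the shift.** By (14) and Step 2,
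$$\lim_{L\to\infty}\limsup_{t\to\infty}\ \operatorname{avg}_h\big|Ee^{iS}-e^{-s_h/2}\big|=0.$$
The number $Ee^{iS}$ does not depend on $h$, and $s\mapsto e^{-s/2}$ is bi-Lipschitz on $[0,C]$. So $\operatorname{avg}_{h,h'}|s_h-s_{h'}|$ vanishes in the same double limit. We may therefore replace $s_h$ by its average, and then by $\mathcal S_L(f)$ using (14). This proves the first assertion.

For the second, take $J=2$. Then $ES'^2-s_h=4E_cE(S_1S_2)$, which has modulus at most $C\kappa(r)$. Apply (14) again. ∎

### Application to the crystal

Assume the hypotheses of Theorem 2. They include class M under (a), with $\Gamma=\{y_d\ne0\}$.

By (5) and (I), $\|\Phi_t\|_2$ is bounded, which gives (13). By Lemma 4(ii), Proposition 6 applies to $\Phi_t$.

For each $z$, apply Lemma 4(iii) with $B(x)=Q_0(x+z,x)$. Parseval's identity then gives
$$\mathcal S_L(\Phi_t)=\sum_{a,b}\int e^{it(\nu_a-\nu_b)}\psi_a^*\,\hat q^{\,L}_{-\nabla\nu_b}\,\psi_b+o(1),\qquad\hat q_y^{\,L}(\theta)=\sum_z\Lambda_L(z)q_y(z)e^{iz\cdot\theta}.\tag{18}$$
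The terms with $a\ne b$ tend to zero, by Lemma 4(i).

The Fejér means of the finitely many bounded functions $\hat q^{(j)}$ converge to them boundedly and in measure. So, as $L\to\infty$, the sum of the diagonal terms tends to $\int\hat\Psi^*\hat q_\infty\hat\Psi$, with $\hat q_\infty$ given by (4). Hence
$$Ee^{i\langle Y(t),\Psi\rangle}\to\exp\Big(-\frac12\int\hat\Psi^*\hat q_\infty\hat\Psi\Big).$$
If $\kappa(r)\to0$, the second moments converge as well.

**Remarks.**

1. In this argument (N) can be replaced by the data-dependent condition E5′ of [DKM, D]. It says that $P_a\hat q_yP_b^*=0$ on each component of $\mathcal O$ where $\nu_a-\nu_b$ is constant, for $a\ne b$. The contribution of these components to (18) then tends to zero as $L\to\infty$, uniformly in $t$.
2. Condition (I) was used here only to get $\psi_a\in L^2$. Without (I), the Gaussian limit for $\langle Y(t),\Psi\rangle$ still holds whenever $\Omega^{-1}\hat\Psi^0\in L^2$. This covers velocities and displacement gradients of the unpinned nearest-neighbour lattice in dimensions $1$ and $2$.

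## 7. Proof of Theorems 1 and 2

**Theorem 2, and (a) ⇒ (b).** Choose $\gamma<\gamma'<-d/2$. By (13), $E\|Y(t)\|_{\gamma'}^2$ is bounded. The embedding $\mathcal H_{\gamma'}\subset\mathcal H_\gamma$ is compact, so $(\mu_t)$ is tight.

Sections 5 and 6 identify the finite-dimensional distributions of every limit point. Hence $\mu_t\to\mu_\infty$ weakly. The limit is invariant because each time map is continuous on $\mathcal H_\gamma$. The statements about covariances follow by polarisation.

**(b) ⇒ (c).** The fields in (c) belong to class M.

**(c) ⇒ (a).** We use the fact that weak convergence of centred Gaussian vectors implies convergence of their covariances to those of the limit.

*Necessity of (I).* Take $u_0=0$, and let $v_0$ have independent standard Gaussian components. Then
$$E|u(0,t)|^2=\int\operatorname{tr}\big(\Omega^{-2}\sin^2t\Omega\big),$$
where a zero eigenvalue contributes $t^2$. By (c), this is bounded for $t\ge0$. Average over $t\in[0,T]$ and let $T\to\infty$. Fatou's lemma gives $\int\operatorname{tr}\hat V^{-1}<\infty$.

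*Necessity of (T).* Use the same field, but set $v_0(x)=0$ for $x_d\ne0$. It satisfies S0–S3 with $q_\pm=0$. Put
$$b_k(t)=E|v(ke_d,t)|^2=\sum_{x_d=k}\|K_t(x)\|_{HS}^2.$$
Then $\sum_kb_k(t)\le n$. A translation-invariant limit forces all the $b_k(t)$ to have the same limit, which must therefore be zero.

On the other hand, write $\theta=(\bar\theta,\theta_d)$. Parseval's identity gives
$$b_0(t)\ge\frac1n\int\Big(\int\cos(t\omega)\,m_{\bar\theta}(d\omega)\Big)^2d\bar\theta.$$
Here $m_{\bar\theta}$ is the eigenvalue counting measure of $\Omega(\bar\theta,\theta_d)$, averaged over $\theta_d$. For $d=1$ the outer integral is absent.

If (T) fails, analyticity gives a box in $\mathcal O$ on which some $\partial_d\omega_\sigma$ vanishes identically. Then $m_{\bar\theta}$ has an atom for a set of $\bar\theta$ of positive measure. By Wiener's theorem, the time average of the squared Fourier transform of a finite measure tends to the sum of its squared atoms. Apply this to the symmetrisation of $m_{\bar\theta}$. The time averages of $b_0$ then have a positive lower limit, which is a contradiction.

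*Necessity of (N).* Consider the stationary Gaussian fields with spectral density
$$\hat q(\theta)=I+B+iB'\sin\theta_1,$$
where $B$ is real symmetric, $B'$ is real antisymmetric, and both are small. These fields have finite range of dependence. We already know (I), so their covariances at time $t$ are
$$q_t(z)=\sum_{a,b}\int e^{-iz\cdot\theta}e^{it(\nu_a-\nu_b)}P_a\hat qP_b^*.$$
By (c), $q_t(z)$ converges. So $T^{-1}\int_0^Te^{-ict}q_t(z)\,dt\to0$ for every $c\ne0$ and every $z$. Dominated convergence and uniqueness of Fourier coefficients give
$$\sum_{a,b}1_{\{\nu_a-\nu_b=c\}}P_a\hat qP_b^*=0\quad\text{almost everywhere}.$$

Suppose (N) fails. Then some $\nu_a-\nu_b$ equals a constant $c\ne0$ on an open set. Multiply the last identity by $P_a$ on the left and by $P_b^*$ on the right. This gives $P_a\hat qP_b^*=0$ almost everywhere on that set.

Finitely many choices of $(B,B')$ give matrices $\hat q(\theta)$ that span $\mathbb C^{2n\times2n}$ whenever $\sin\theta_1\ne0$. So at some $\theta$ we have $P_aMP_b^*=0$ for every matrix $M$. This is impossible, since $P_a$ and $P_b$ are nonzero. ∎

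## 8. The heat current in unpinned crystals

The Gibbs states at temperatures $T_\pm$ are Gaussian, with $\hat q_\pm=T_\pm\operatorname{diag}(\hat V^{-1},I)$. Theorem 3.1 of [DKM] treats them only for pinned crystals. Otherwise their correlations are not summable. Theorem 1 removes this restriction, and so covers the massless nearest-neighbour lattice in every dimension $d\ge3$.

**Corollary 7.** *Assume (T), (N) and (I). Let $Y_\pm$ be independent Gibbs fields at temperatures $T_\pm$, and put $Y_0=\zeta_-(x_d)Y_-+\zeta_+(x_d)Y_+$. Here $\zeta_\pm(k)=1_{\{\pm k>0\}}$ for all but finitely many $k$. Then $\mu_t$ converges to the Gaussian measure given by (3), and the mean energy current across the interface tends to*
$$j_\infty^d=-\frac{T_+-T_-}2\sum_\sigma\int|\partial_d\omega_\sigma|\operatorname{tr}\Pi_\sigma.$$
*In particular, energy flows from the hotter side to the colder one.*

*Proof.* By (I), the Gibbs fields are moving averages of independent Gaussian variables, with square-summable kernels. Their velocities are white noise. So $Y_0$ is in class G and satisfies (2).

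By [DKM, §3.1], the mean current is an absolutely summable linear combination of velocity–displacement covariances. By Theorem 1 and (13), it converges to the expression obtained there,
$$-\frac i2\int\operatorname{tr}\big(\hat q_\infty^{10}\,\partial_d\hat V\big),$$
where $\hat q^{10}_\infty$ is the lower left block of $\hat q_\infty$. Formula (3) gives
$$\hat q_\infty^{10}=-\frac i2(T_+-T_-)\sum_\sigma\operatorname{sgn}(\partial_d\omega_\sigma)\,\omega_\sigma^{-1}\Pi_\sigma.$$
Finally, $\operatorname{tr}(\Pi_\sigma\partial_d\hat V)=2\omega_\sigma\,\partial_d\omega_\sigma\operatorname{tr}\Pi_\sigma$. Substituting gives the formula. The sum of integrals in it is positive by (T). ∎
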